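# Finite-time blow-up of the kinetic energy for Navier–Stokes flow with no-slip walls and do-nothing ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the two-dimensional Navier–Stokes equations in a channel with no-slip walls and do-nothing ends need not have a global weak solution. For every $k$, in a channel arbitrarily close to a rectangle, a $C^k$ force drives the fluid from rest to infinite kinetic energy in finite time. In the rectangle itself, and in straight three-dimensional pipes, the same happens with a force in $C^\infty_tL^r_x$ for all $r<\infty$, or with a $C^\infty$ force and a $C^\infty$ traction. For the steady problem in a rectangle, both the a priori bound and small-data uniqueness fail. In the proofs the do-nothing condition, at the ends of a fast jet, resembles a tangentially dynamic boundary condition.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz domain whose boundary consists of walls $\Gamma_D$ and an open part $\Gamma_N$. For $\nu>0$ consider

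$$
\begin{gathered}
\mathcal N(u,p):=\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=f,\qquad \operatorname{div}u=0,\\
u=0\ \text{ on }\Gamma_D,\qquad \nu\partial_nu-pn=g\ \text{ on }\Gamma_N .
\end{gathered}\tag{1.1}
$$

The case $g=0$ is the *do-nothing* condition. Let $V$ be the space of solenoidal $H^1$ fields vanishing on $\Gamma_D$. A *weak solution* on $(0,T)$ is a field $u\in L^\infty(0,T;L^2)\cap L^2(0,T;V)$ that attains its initial value weakly and satisfies

$$\tfrac{d}{dt}(u,v)+\nu(\nabla u,\nabla v)+((u\cdot\nabla)u,v)=(f,v)+\int_{\Gamma_N}g\cdot v\qquad(v\in V).$$

The energy balance contains the flux $-\frac12\int_{\Gamma_N}|u|^2u\cdot n$, which has no sign. Leray's existence argument therefore does not apply.

### Previous results

Heywood, Rannacher and Turek [9] proved existence for small data or short times; see also Kučera and Skalák [10]. Beneš and Kučera [1] consider planar channels with no-slip walls and flat perpendicular ends. They prove that the data $(f,u_0)\in L^2_tL^2_x\times V$ admitting a strong solution on $(0,T)$ form an open set, and they state global existence of weak solutions as an open problem. For the steady problem, Galdi [7, p. 180] asks whether the small solution for small data is unique among all weak solutions.

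Large-data existence is known when the boundary condition is modified to control backflow. See Bruneau–Fabrie [4], Braack–Mucha [3] and, recently, Falocchi–Silvestre–Sperone [6].

The strongest negative results I know are due to Lanzendörfer and Hron [11]. They obtain unforced blow-up and multiple steady states for explicit radial flows. These flows require an annulus without walls, or a sector with perfect-slip walls. For no-slip walls their evidence is numerical and concerns diverging or branching channels.

The forced singularity in $\mathbb R^3$ announced by OpenAI in 2026 (see [12]) has bounded energy. It does not affect the existence of weak solutions, or the planar problem.

### New results

For $L>0$ and $h\in C^\infty([-1,1])$ let

$$\Omega_h=\{(x,y):|y|<1,\ |x-h(y)|<L\}.$$

The walls are $y=\pm1$, and $\Gamma_N$ consists of the two ends. By a *smooth solution* we mean $(u,p)\in C^\infty(\overline\Omega\times[0,T))$ satisfying (1.1). The numbers $\nu,L,T>0$ are arbitrary.

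**Theorem A.** Let $k\ge0$ be an integer. Suppose that $h(y)=h(y_0)+\varepsilon(y-y_0)^M$ near some $y_0\in(-1,1)$, where $\varepsilon>0$ and $M\ge4k+16$ is even. Then there is $f\in C^k(\overline{\Omega_h}\times[0,T])$ such that (1.1) with $g=0$ and $u(0)=0$ has a smooth solution with

$$\|u(t)\|_{L^2}^2\asymp (T-t)^{-(2M+3)/4}\qquad(t\uparrow T).$$

By placing disjoint bumps of this form, with $M\to\infty$ and rapidly decreasing $\varepsilon$, we obtain a single $h\in C_c^\infty(-1,1)$ that works for every $k$. It can be taken in any $C^\infty$ neighbourhood of $0$.

The next theorem covers rectangles, straight pipes, and any domain in which two flat open pieces face each other. Write points as $(x,y)\in\mathbb R\times\mathbb R^{d-1}$.

**Theorem B.** Suppose that, for some $\rho>0$,

$$\Omega\cap\big((-L-\rho,L+\rho)\times B_{3\rho}\big)=(-L,L)\times B_{3\rho},\qquad \{\pm L\}\times B_{3\rho}\subset\Gamma_N .$$

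In each of the following classes there are data for which (1.1) has a smooth solution with $u(0)=0$ and $\log\|u(t)\|_{L^2}\sim\log^2(T-t)$ as $t\uparrow T$:

* **(a)** $g=0$, and $f\in C^\infty([0,T];L^r(\Omega))$ for every $r<\infty$;
* **(b)** $f\in C^\infty(\overline\Omega\times[0,T])$, and $g$ smooth up to time $T$ and compactly supported in the two flat pieces.

If a nonzero smooth initial velocity is allowed, each seminorm of these data can be made $O(T^m)$, for every $m$, as $T\to0$.

**Corollary C.** For $d=2$, the data in Theorems A and B admit no weak solution on $(0,T)$. For $d=3$, they admit none in $L^8(0,T;L^4)$.

Theorem B(a) in a rectangle thus answers the question in [1] negatively, in the geometry and data class used there.

**Theorem D.** In the rectangle $\Omega_0$ there are smooth steady solutions $u_Q$ of (1.1) with $g=0$ and forces $f_Q$ such that, for all large $Q$,

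$$\|u_Q\|_{L^2}\ge cQ,\qquad \|f_Q\|_{L^r}\le C(Q^{-1/3}+Q^{-1/r})\quad(1\le r\le\infty).$$

Hence steady solutions obey no a priori bound in terms of $\|f\|_{L^\infty}$, and uniqueness fails for forces that are arbitrarily small in $L^2$.

All these examples use a nonzero force and two facing open pieces. I do not prove blow-up with $g=0$ and $f\in C^\infty$, or in a domain with a single flat outlet.

### The idea

Bothe, Kashiwabara and Köhne [2] follow the layer of fluid crossing an artificial boundary and couple its acceleration to the traction. Treating tangential and normal parts separately, they arrive at dynamic conditions such as

$$\alpha\,(\partial_tu+(v^{\rm out}\cdot\nabla)u)_{\rm tan}+(\text{traction})_{\rm tan}=0 .$$

They solve the resulting Stokes problems by finding the pressure first, and they handle right-angled edges by reflection.

A similar coupling appears here. For a jet of large speed $U$ and transverse velocity $w$, the equations themselves impose on a flat open end the relation

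$$\frac{\nu}{u\cdot n}\,(\partial_tw+w\cdot\nabla w-\text{viscous terms})+(\text{traction})_{\rm tan}\approx0 .\tag{1.2}$$

Lemma 1 gives the exact version. The coefficient $\alpha=\nu/(u\cdot n)$ is tiny. A tiny traction, or a tiny curvature of the ends, therefore moves $w$ by a large amount, and $w$ in turn amplifies the jet.

As in [5, 12], we prescribe the flow and correct it until its residual is an admissible force. Apart from elementary analysis, the proofs use only standard elliptic theory [8].

## 2. Fast jets

Write vectors as $v=(v_1,v')$ and let $e=(1,0)$. Given $U(y,t)$, $w(y,t)\in\mathbb R^{d-1}$ and $p_0(y,t)$, define

$$W=(-x\operatorname{div}w,\ w),\qquad R=\mathcal N(W,p_0).$$

The field $W$ is the classical stagnation-point ansatz, and it is solenoidal. The component $R_1$ is $x$ times a function of $(y,t)$, while

$$R'=\partial_tw+w\cdot\nabla w-\nu\Delta w+\nabla p_0$$

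does not depend on $x$. Direct expansion gives

$$\mathcal N(Ue+W+v,\ p_0+q)=E_1e+(\mathcal Av+\nabla q+R)+\mathcal Bv,\tag{2.1}$$

where

$$
\begin{aligned}
E_1&=\partial_tU+w\cdot\nabla U-U\operatorname{div}w-\nu\Delta U,\\
\mathcal Av&=U\partial_xv+(v'\cdot\nabla U)e,\\
\mathcal Bv&=\partial_tv-\nu\Delta v+W\cdot\nabla v+v\cdot\nabla W+v\cdot\nabla v .
\end{aligned}
$$

We remove the middle term of (2.1) using the pressure form of Rayleigh's equation.

**Lemma 1.** Let $U>0$, and let $q$ be smooth and even in $x$, with

$$\operatorname{div}\big(U^{-2}(\nabla q+R)\big)=0\ \text{ for }|x|<L,\qquad q=0\ \text{ at }x=\pm L.\tag{2.2}$$

Put $F=(\nabla q+R)/U$, $\ b=-\int_0^xF'$, and $v=(-\int_0^x\operatorname{div}_yb,\ b)$. Then

$$\operatorname{div}v=0,\qquad \mathcal Av+\nabla q+R=0,\qquad \partial_xb=-R'/U\ \text{ at }x=\pm L .$$

*Proof.* The first claim is clear. The last holds because $\nabla_yq=0$ at the ends. Also $(\mathcal Av)'=-UF'$. Since $\operatorname{div}(F/U)=0$ and $F_1$ is odd in $x$, we have $\operatorname{div}_y(b/U)=F_1/U$. Hence $(\mathcal Av)_1=-U^2\operatorname{div}_y(b/U)=-UF_1$. ∎

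Throughout, $\tau=T-t$. It suffices to construct the solutions of Theorems A and B for $t$ near $T$. Indeed, the constraint and the boundary conditions are linear, so we may multiply $(u,p)$ by a time cutoff and redefine the data by (1.1).

We fix $\kappa\in C_c^\infty(-L,L)$ with $\kappa(s)=s^2/2$ near $0$.

**Proof of Corollary C from Theorems A and B.** Let $u$ be the smooth solution. Let $\tilde u$ be a weak solution with the same data that lies in $L^{8/(4-d)}(0,T;L^4)$. For $d=2$ this holds for every weak solution, by Ladyzhenskaya's inequality.

Fix $T'<T$. On $(0,T')$ the difference $v=\tilde u-u$ lies in $L^2_tV\cap L^{8/d}_tL^4_x$, and $\tilde u\cdot\nabla v$ lies in the dual of the second space. We may therefore test the equation for $v$ with $v$:

$$\tfrac12\tfrac d{dt}\|v\|_2^2+\nu\|\nabla v\|_2^2\le C\|\tilde u\|_4\|v\|_2^{1-d/4}\|v\|_{H^1}^{1+d/4}+\|\nabla u\|_\infty\|v\|_2^2 .$$

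Young's and Gronwall's inequalities give $v=0$. So $\tilde u=u$ on $(0,T)$, contradicting $\tilde u\in L^\infty(0,T;L^2)$. ∎

## 3. Flat ends: proof of Theorem B

We may assume $T\le1$. Put $Q=Q(\tau)=\exp(\log^2\tau)$.

In this section $F\lesssim G$ means $|F|\le C\tau^{-m}G$, with $C$ and $m$ independent of $T$. We write $F=\mathcal O(Q^a)$ if $\partial^\alpha F\lesssim Q^a$ for every space-time derivative $\partial^\alpha$. If $F=\mathcal O(Q^{-1})$, then all derivatives of $F$ are $O(\tau^m)$ for every $m$. Initially we work on $|y|\le3\rho$.

**Step 1: the jet.** Let $G(y,s)=(4\pi\nu s)^{-(d-1)/2}e^{-|y|^2/(4\nu s)}$, and define

$$U(y,t)=\int_\tau^{3T}Q(\sigma)\,G(y,2\sigma-\tau)\,d\sigma,\qquad S=Q(\tau)G(y,\tau).$$

Then $\partial_tU-\nu\Delta U=S$ and $U\lesssim Q$. For $2\tau\le\sigma\le3\tau$ we have $Q(\sigma)\ge\tau^3Q(\tau)$. Restricting the integral to this interval gives

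$$U\ge c\,\tau^4Q\,e^{-|y|^2/(12\nu\tau)}.\tag{3.1}$$

Hence $S\lesssim U$. Since $\frac14>\frac2{12}$, also $S/U^2\lesssim Q^{-1}$.

As $y$ is bounded, $\partial_y^\alpha G(y,s)\lesssim G(y,s)$ for $\tau\le s\le6$, and $\partial^\alpha S\lesssim S$. Using the heat equation for time derivatives, we obtain $\partial^\alpha U\lesssim U$ for all $\alpha$. Consequently

$$(\partial^\alpha U)/U=\mathcal O(1),\qquad S/U^2=\mathcal O(Q^{-1}).$$

For $|y|\ge\rho$, the integrand and its $y$-derivatives carry a factor at most $e^{-\rho^2/(8\nu\sigma)}$. This dominates $Q(\sigma)$ and every power of $\sigma$. The same applies to $S$, so

$$|\partial^\alpha U|\le C_{\alpha,m}T^m\qquad(|y|\ge\rho,\ \text{all }m).\tag{3.2}$$

**Step 2: the transverse velocity.** Set

$$\theta(y,t)=y\int_0^1s^{d-2}(S/U^2)(sy,t)\,ds,\qquad w=U\theta,\qquad p_0=-\nu\operatorname{div}w .$$

Then $\operatorname{div}\theta=S/U^2$, so $E_1=S-U^2\operatorname{div}\theta=0$. Moreover

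$$\theta=\mathcal O(Q^{-1}),\qquad w=\mathcal O(1),\qquad (\partial^\alpha w)/U=\mathcal O(Q^{-1}).$$

Each term of $R$ is some $\partial^\alpha w$ times an $\mathcal O(1)$ factor. Thus $K:=R/U=\mathcal O(Q^{-1})$.

**Step 3: the pressure.** We solve (2.2) in $H_0^1$ of the cylinder $(-L,L)\times B_{3\rho}$. The solution is even in $x$ by uniqueness. Write $q=U\tilde q$ and $A=\nabla U/U=\mathcal O(1)$. Then $F=\nabla\tilde q+\tilde qA+K$, and (2.2) becomes

$$-\Delta\tilde q+(|A|^2-\operatorname{div}A)\tilde q=\operatorname{div}K-A\cdot K.\tag{3.3}$$

Since $A_1=0$, the quadratic form of this operator satisfies

$$\int|\nabla\phi+\phi A|^2\ge\|\partial_x\phi\|_2^2\ge c\|\phi\|_2^2\qquad(\phi\in H^1_0).$$

It therefore controls $\|\phi\|_{H^1}^2$ up to a factor $C(1+\|A\|_\infty^2)$. So the inverse $H^{-1}\to H_0^1$ has norm $\lesssim1$.

Differentiating (3.3) in time gives, by induction, $\|\partial_t^j\tilde q\|_{H^1}\lesssim Q^{-1}$. Now apply the local $H^s$ estimates for the Dirichlet Laplacian on nested cylinders, up to their flat ends. Each step loses only a power of $\tau$. By Sobolev embedding, $\tilde q=\mathcal O(Q^{-1})$ on $[-L,L]\times\overline B_{2\rho}$. The fields $F,b,v$ of Lemma 1 are then $\mathcal O(Q^{-1})$ there as well.

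**Step 4: part (b).** Take $\chi\in C_c^\infty(B_{2\rho})$ with $\chi=1$ on $B_\rho$. Define, with extension by zero to $\Omega$,

$$\tilde w=\chi(w+b),\qquad u=\chi Ue+\Big(-\int_0^x\operatorname{div}_y\tilde w,\ \tilde w\Big),\qquad p=\chi q-\nu\operatorname{div}_y\tilde w .$$

This field is solenoidal and vanishes on $\Gamma_D$.

For $|y|<\rho$, (2.1) and Lemma 1 give $\mathcal N(u,p)=\mathcal Bv-\nu\nabla\operatorname{div}_yb=\mathcal O(Q^{-1})$.

For $|y|\ge\rho$, (3.2) shows that $w=U\theta$ and $q=U\tilde q$ are $\mathcal O(Q^{-1})$. There

$$\mathcal N(u,p)=(\partial_t-\nu\Delta)(\chi U)\,e+\mathcal O(Q^{-1}).$$

Thus every derivative of $f=\mathcal N(u,p)$ is bounded by $C_mT^m$ for every $m$. In particular $f$ extends smoothly to $t=T$.

At $x=\pm L$ the traction is $g=\pm(0,\nu\gamma_\pm)$, where

$$\gamma_\pm=\partial_x\tilde w|_{x=\pm L}=-\chi R'/U=\mathcal O(Q^{-1}).$$

This is the relation (1.2). Finally, $u-\chi Ue=\mathcal O(1)$. Together with (3.1) and $U\lesssim Q$, this gives $\log\|u\|_{L^2}\sim\log Q$.

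**Step 5: part (a).** Keep $p$, and add to $u$ the solenoidal layer

$$\ell=\sum_\pm\Big(Q^{-2}\kappa\big(Q(x\mp L)\big)\operatorname{div}\gamma_\pm,\ \ -Q^{-1}\kappa'\big(Q(x\mp L)\big)\gamma_\pm\Big).\tag{3.4}$$

At $x=\pm L$ we have $\partial_x\ell=(0,-\gamma_\pm)$, so the new traction is zero. The force changes by

$$f_\ell=\partial_t\ell-\nu\Delta\ell+u\cdot\nabla\ell+\ell\cdot\nabla u+\ell\cdot\nabla\ell .$$

We have $\partial_t^j\nabla^i\ell\lesssim Q^{i-2}$ and $u=\mathcal O(Q)$, hence $\partial_t^jf_\ell\lesssim1$. The spatial support of $f_\ell$ has measure at most $C/Q$. Therefore $\|\partial_t^jf_\ell\|_{L^r}\lesssim Q^{-1/r}$, which is $O(\tau^m)$ for every $m$ when $r<\infty$. ∎

## 4. The dynamic boundary system for curved ends

Now $d=2$. After a translation, $h=\varepsilon y^M$ near $y=0$. Put

$$p_0=-\nu(w_y+h'U_y),\qquad \Sigma=2w_y+h'U_y .$$

Then $R_2=w_t+ww_y-\nu\Sigma_y$. Section 5 will show that the do-nothing condition reduces to the dynamic condition

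$$E_2:=w_t+ww_y-\nu\Sigma_y+h'U\Sigma=0 .$$

In terms of $z=w+h'U$, substitution gives

$$
\begin{aligned}
E_1&=U_t+zU_y-Uz_y+h''U^2-\nu U_{yy},\\
E_2+h'E_1&=z_t+zz_y-h''Uz-\nu\,(2z_{yy}-3h''U_y-2h'''U).
\end{aligned}\tag{4.1}
$$

In this section we take $h=\varepsilon y^M$ on all of $\mathbb R$ and set $N=M+2$. Let $\mathcal H^a$ be the space of smooth functions on $\{(y,\tau):\tau\ge0\}\setminus\{0\}$ satisfying $F(\lambda y,\lambda^4\tau)=\lambda^aF(y,\tau)$ for $\lambda>0$.

**Proposition 2.** There are finite sums $U=\sum_{i\ge0} U_i$ and $z=\sum_{i\ge0} z_i$, with $U_i\in\mathcal H^{-N+2i}$, $z_i\in\mathcal H^{-3+2i}$ and $U_0>0$, such that $E_1$ and $E_2$ are finite sums of elements of spaces $\mathcal H^a$ with $a\ge N$.

We first prove a classical type of statement about irregular singular points.

**Lemma 3.** Consider $s^2\phi''+P(s,\phi)\phi'=H(s,\phi)$, with $P$ and $H$ smooth.

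1. Suppose $\phi$ solves the equation for small $s\ne0$, $\phi'$ is bounded, $\phi(0-)=\phi(0+)=\phi_0$, and $P(0,\phi_0)>0$. Then $\phi$ is smooth across $0$.
2. If $P=P(s)$, $P(0)>0$, and $H$ is affine in $\phi$, then a smooth solution exists near $0$.

*Proof.* (1) We use the following observation. Let $s^2v'+av=b$ on one side of $0$, where $a,b$ are continuous up to $0$, $a(0)>0$, and $v=O(s^{-2})$. Then $v\to b(0)/a(0)$ as $s\to0$.

To see this, let $A'=a/s^2$, so that $(e^Av)'=(e^A)'\,b/a$. On the left, $e^A\to\infty$. On the right, both $e^A$ and $e^Av$ tend to $0$. L'Hôpital's rule applies in either case.

Apply the observation first to $v=\phi'$. For $j\ge1$, the function $v=\phi^{(j+1)}$ satisfies

$$s^2v'+(P+2js)v=H_j(s,\phi,\dots,\phi^{(j)})$$

with $H_j$ smooth, and it is $O(s^{-2})$ by the preceding equation. By induction, all derivatives have one-sided limits at $0$, and these limits agree.

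(2) Choose $s_0$ with $P\ge c>0$ on $[-s_0,s_0]$. For $s_1<s$ on the same side of $0$, variation of constants gives

$$|\phi'(s)|\le|\phi'(s_1)|+C\big(1+\max_{[s_1,s]}|\phi|\big).$$

Gronwall's inequality then bounds $(\phi,\phi')$ at $s$ in terms of its value at $s_1$, uniformly in $s_1$. So any solution on $[-s_0,0)$ has bounded derivative and a limit $\phi_0$ at $0$. On the right, solve with data $(\phi_0,0)$ at $s_1>0$ and let $s_1\downarrow0$ along a subsequence. Now apply (1). ∎

The inviscid part of (4.1) becomes a scalar equation in Lagrangian coordinates. Put

$$m=M-2,\qquad \beta=\tfrac14,\qquad \mu=2+m\beta .$$

**Lemma 4.** There is a smooth function $Y$ on $\{(\tau,\xi):\tau\ge0\}\setminus\{0\}$ with

$$Y^mY_\xi+Y_{\tau\tau}=0,\qquad Y_\xi>0,\qquad Y_\tau>0,\qquad Y(\lambda\tau,\lambda^\mu\xi)=\lambda^\beta Y(\tau,\xi).$$

*Proof.* We use two forms of the equation for homogeneous $Y$. For $\eta(\tau)=Y(\tau,\pm1)$ and $J=\beta\eta-\tau\eta'$, Euler's identity gives $Y_\xi(\tau,\pm1)=\pm J/\mu$. The equation becomes

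$$\mu\eta''=\mp\eta^mJ.\tag{4.2}$$

In particular,

$$J'=-(1-\beta)\eta'\quad\text{at every zero of }J.\tag{4.3}$$

For $\phi(s)=Y(1,s)$ and $c_1=\mu(\mu+1-2\beta)$, the equation becomes

$$\mu^2s^2\phi''+(\phi^m+c_1s)\phi'=\beta(1-\beta)\phi.\tag{4.4}$$

Where $\phi>0$, the quotient $\omega=\phi'/\phi$ satisfies

$$\mu^2s^2(\omega'+\omega^2)+(\phi^m+c_1s)\,\omega=\beta(1-\beta).\tag{4.5}$$

*The side $\xi<0$.* Solve $\mu\eta''=\eta^mJ$ with $\eta(0)=-a$ and $\eta'(0)=a$. As $a\downarrow0$, $\eta/a\to\tau-1$ in $C^1[0,2]$. Fix $a$ so small that $\eta'>0$ and $J<0$ on $[0,2]$, and $\eta(2)>0$.

For $\tau\ge2$, as long as $\eta>0$ and $J<0$, we have $\eta'>\beta\eta/\tau>0$ and $\eta''<0$. So $\eta$ stays positive and cannot blow up. By (4.3), $J$ cannot reach zero from below. The solution is therefore global. It defines $Y$ for $\xi<0$, with $Y_\xi,Y_\tau>0$.

For small $s<0$, the function $\phi$ is positive and increasing, so $\phi^m+c_1s\ge c>0$. By (4.5), $\omega$ decreases wherever it exceeds $1/c$. Hence $\omega$ is bounded as $s\uparrow0$. Thus $\phi'$ is bounded and $\phi(0-)=\phi_0\in(0,\infty)$.

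*The side $\xi>0$.* Solve (4.4) for $s\ge s_1>0$ with data $(\phi_0,0)$ at $s_1$. By (4.5),

$$\phi\ge\phi_0,\qquad 0\le\omega\le\beta(1-\beta)\phi_0^{-m},$$

so the solution is global. Letting $s_1\downarrow0$ along a subsequence gives a solution on $(0,\infty)$ with the same bounds and $\phi(0+)=\phi_0$. It has $\omega>0$, since (4.5) would force $\omega'>0$ at a zero.

By Lemma 3, $\phi$ is smooth across $0$. Equation (4.4) gives $\phi'(0)>0$. Also $Y_\tau(1,s)=\beta\phi-\mu s\phi'>0$ for small $|s|$.

The function $\eta=Y(\cdot,1)$ is now defined for $\tau>0$. It is positive and has $J>0$, so it is concave. It has $\eta'>0$ for large $\tau$, hence for all $\tau>0$. Thus $\eta$ is bounded near $0$. Since (4.2) is linear in $\eta'$, the solution extends smoothly to $\tau=0$, with $\eta'(0)>0$. Finally $J(0)>0$, because otherwise (4.3) would make $J$ negative for small $\tau$. ∎

**Proof of Proposition 2.** Euler's identity gives $\pm Y(0,\pm1)>0$. Since $Y_\xi>0$, the map $(\tau,\xi)\mapsto(\tau,Y(\tau,\xi))$ is a diffeomorphism of the punctured closed half-plane. Write $h''=c_0y^m$ with $c_0>0$. At the point $y=Y(\tau,\xi)$ define

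$$z_0=-Y_\tau,\qquad U_0=\frac{Y_\xi}{c_0Y_\tau}.$$

Then $z_0\in\mathcal H^{-3}$ and $0<U_0\in\mathcal H^{-N}$.

In the coordinates $(\tau,\xi)$, the operator $D_t=\partial_t+z_0\partial_y$ is $-\partial_\tau$, and $\partial_y=Y_\xi^{-1}\partial_\xi$. Lemma 4 gives

$$D_tz_0=Y_{\tau\tau}=h''U_0z_0,\qquad D_tU_0-U_0\partial_yz_0=\frac{Y_\xi Y_{\tau\tau}}{c_0Y_\tau^2}=-h''U_0^2 .$$

So $(U_0,z_0)$ annihilates the inviscid terms in (4.1).

The linearization of these terms, with unknowns $(\dot U,\dot z)$, is

$$
\begin{aligned}
D_t\dot U-U_0\partial_y\dot z+(\partial_yU_0)\dot z+(2h''U_0-\partial_yz_0)\dot U&=r_1,\\
D_t\dot z+(\partial_yz_0-h''U_0)\dot z-h''z_0\dot U&=r_2 .
\end{aligned}\tag{4.6}
$$

We claim that for every $(r_1,r_2)\in\mathcal H^{-N-4+2i}\times\mathcal H^{-7+2i}$ there is a solution in $\mathcal H^{-N+2i}\times\mathcal H^{-3+2i}$.

On the line $\tau=1$, $\xi=s$, the operator $D_t$ acts on $\mathcal H^a$ as $\mu s\partial_s-a/4$. We have $h''z_0\neq0$ at $s=0$. So near $s=0$ the second equation determines $\dot U$ from $\dot z$ and $s\dot z'$. Substitute into the first equation and multiply by $h''z_0/\mu^2$. The result is

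$$s^2\dot z''+P(s)\dot z'=H(s,\dot z),\qquad P(0)=-\frac{h''U_0z_0}{\mu^2Y_\xi}\bigg|_{s=0}=\frac{\phi_0^m}{\mu^2}>0,$$

with $H$ affine in $\dot z$. Lemma 3 gives a smooth solution near $s=0$. By homogeneity, this is a solution on the lines $\xi=\pm1$ for large $\tau$.

On those lines, eliminate $\partial_\xi$ by Euler's identity. Then (4.6) is a linear system of ODEs in $\tau\in[0,\infty)$ with smooth coefficients. The matrix multiplying the derivatives is triangular with diagonal entries $-1$. The solution therefore extends smoothly to $\tau=0$, which proves the claim.

Finally, insert $\sum_{i=0}^{N+1}(U_i,z_i)$ into (4.1). For $i\ge1$, the terms of degrees $(-N-4+2i,\,-7+2i)$ are the left side of (4.6) applied to $(U_i,z_i)$, plus terms involving only smaller indices. We solve successively for $i=1,\dots,N+1$. The remaining terms have degree at least $N$ in the first line of (4.1), and at least $2N-3$ in the second. ∎

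## 5. Proof of Theorem A

Take $U,z$ from Proposition 2, and put $w=z-h'U$ and $\delta=(\tau+y^4)^{1/4}$. Fix $\rho>0$ small enough that:

* $\rho^4<T$, and the strip $|y|\le\rho$ avoids the walls;
* on $|y|\le\rho$, $0<\tau\le\rho^4$, we have $h=\varepsilon y^M$, $\delta\le1$ and $U\asymp\delta^{-N}$.

We work in this region, with $x$ bounded. Write $F\in S^a$ if

$$|\partial_t^j\partial_{x,y}^\alpha F|\le C_{j,\alpha}\,\delta^{a-4j-|\alpha|}\qquad\text{for all }\alpha\text{ and all }j\le k+2 .$$

Write $F\in S^a_*$ if this holds for $j\le k+1$. Exponents add under multiplication, and integration in $x$ preserves the classes. We have

$$
\begin{gathered}
U^{\pm1}\in S^{\mp N},\qquad h\in S^{N-2},\qquad w\in S^{-3},\qquad W,\,p_0\in S^{-4},\\
R_1,\ \partial_xR_1\in S^{-8},\qquad R_2\in S^{-7},\qquad E_1,E_2\in S^N .
\end{gathered}
$$

**Step 1: the pressure.** Solve (2.2) in $H_0^1$ of the rectangle $(-L,L)\times(-\rho,\rho)$. The solution is even in $x$ and depends smoothly on $t<T$. It satisfies

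$$\mathcal Lq:=\Delta q-2\frac{U_y}Uq_y=-\operatorname{div}R+2\frac{U_y}UR_2\in S^{-8}.$$

We claim that $q\in S^{-6}$ on $|y|\le\rho/2$.

To build a barrier, put $\Phi_-(y)=\int_{-\rho}^yU^2$ and $\Phi_+(y)=\int_y^\rho U^2$. The Dirichlet Green function of $-\partial_y(U^{-2}\partial_y)$ on $(-\rho,\rho)$ is

$$\mathcal G(y,\eta)=\Phi_-(\min\{y,\eta\})\,\Phi_+(\max\{y,\eta\})\big/\Phi_-(\rho).$$

It is bounded by both $\mathcal G(y,y)$ and $\mathcal G(\eta,\eta)$. Moreover $\mathcal G(y,y)\le\min\{\Phi_-(y),\Phi_+(y)\}\le C\delta(y)^{1-2N}$.

For $2<a\le2N$, let $B_a(y)=\int\mathcal G(y,\eta)(U^{-2}\delta^{-a})(\eta)\,d\eta$. Then $B_a\ge0$, $-\mathcal LB_a=\delta^{-a}$, and

$$B_a(y)\le C\delta(y)^{1-2N}\!\int_{|\eta|\le|y|}\!\delta^{2N-a}\,d\eta+C\!\int_{|\eta|\ge|y|}\!\delta^{1-a}\,d\eta\le C\delta(y)^{2-a}.$$

Suppose $\phi\in H_0^1$ and $|\mathcal L\phi|\le\delta^{-a}$. The maximum principle gives $|\phi|\le B_a\le C\delta^{2-a}$. On balls of radius $c\delta$, the weight $\delta$ is comparable to its value at the centre, and $|U_y/U|\le C/\delta$. Rescaled interior $W^{2,r}$ estimates then give $|\nabla\phi|\le C\delta^{1-a}$. By odd reflection across the sides, this holds on the whole rectangle.

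Apply this inductively to $\phi=\partial_t^jq$ with $a=8+4j$, for $j\le k+2$. These values satisfy $a\le2N$. The commutator terms $\partial_t^i(U_y/U)\,\partial_t^{j-i}q_y$, $i\ge1$, are $O(\delta^{-8-4j})$ by the earlier steps. Hence $|\partial_t^jq|\le C\delta^{-6-4j}$. Rescaled Schauder estimates, up to the sides $x=\pm L$, bound the higher spatial derivatives on $|y|\le\rho/2$, again by induction on $j$. This proves the claim.

In Lemma 1 we now have $F_2,b\in S^{N-7}$. Also $v=\nabla^\perp\psi:=(\psi_y,-\psi_x)$, where $\psi=-\int_0^xb\in S^{N-7}$.

**Step 2: the interior residual.** For a function $\phi$ on the rectangle, put $\phi^\sharp(x,y,t)=\phi(x-h(y),y,t)$. This operation preserves the classes. On $\Omega_h\cap\{|y|\le\rho/2\}$ define

$$\bar u=Ue+W+\nabla^\perp(\psi^\sharp),\qquad \bar p=p_0+q^\sharp .$$

We have $\nabla^\perp(\psi^\sharp)=v^\sharp+h'b^\sharp e\in S^{N-8}$. Lemma 1 gives

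$$\mathcal A\nabla^\perp(\psi^\sharp)+\nabla(q^\sharp)+R=\big(-Uh'F_2^\sharp+h\,\partial_xR_1,\ \ -h'(q_x)^\sharp\big)\in S^{N-10}.$$

Also $\mathcal B\nabla^\perp(\psi^\sharp)\in S_*^{N-13}$. By (2.1),

$$\mathcal N(\bar u,\bar p)\in S_*^{N-13}.\tag{5.1}$$

**Step 3: the boundary residual.** The normal to either end is parallel to $(1,-h')$. With $D=\partial_x-h'\partial_y$, the do-nothing condition is equivalent to

$$p=\nu Du_1,\qquad \mathcal Tu:=Du_2+h'Du_1=0 .$$

Direct differentiation gives

$$\nu D\bar u_1-p_0=\nu\big(xh'w_{yy}+D\partial_y(\psi^\sharp)\big)\in S^{N-9},\tag{5.2}$$

$$D\bar u_2+h'w_y-(b_x)^\sharp=-h'\partial_y(b^\sharp)\in S^{2N-11}.$$

On both ends, Lemma 1 and the definition of $E_2$ give $(b_x)^\sharp=-R_2/U=h'\Sigma-E_2/U$. The leading terms of $\mathcal T\bar u$ are therefore

$$h'\big(-w_y+\Sigma+p_0/\nu\big)=0 .$$

Hence

$$\mathcal T\bar u\in S^{2N-12}\quad\text{on both ends}.\tag{5.3}$$

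**Step 4: exact boundary conditions.** Take $\chi\in C_c^\infty(-\rho/2,\rho/2)$ with $\chi(y)=1$ for $|y|\le\rho/4$. Put

$$\hat u=\chi Ue+\nabla^\perp\big(\chi(-xw+\psi^\sharp)\big),\qquad \hat p=\chi\bar p .$$

Where $\chi\ne1$, the weight $\delta$ is bounded below, so the exponent of a class is irrelevant there. Thus (5.1)–(5.3) hold for $(\hat u,\hat p)$, with $\chi p_0$ in place of $p_0$.

Let $\gamma_\pm(y,t)\in S^{2N-12}$ be the values of $\mathcal T\hat u$ on the ends $x=h\pm L$. Define

$$u^c=\sum_\pm\nabla^\perp\Big(\frac{\gamma_\pm}{(1+h'^2)^2}\,\kappa(x-h\mp L)\Big)\in S^{2N-13}.$$

On each end, the Hessian of this stream function is $\gamma_\pm(1+h'^2)^{-2}\,(1,-h')\otimes(1,-h')$. It follows that $\mathcal Tu^c=-\gamma_\pm$ there. Set

$$u=\hat u+u^c,\qquad p=\chi q^\sharp+\nu Du_1 .$$

The field $u$ is solenoidal and vanishes near the walls. Since $q^\sharp=0$ on the ends, the do-nothing condition holds exactly.

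By (5.2), $\nabla(p-\hat p)\in S^{N-10}$. Since $\hat u\in S^{-N}$, the terms of $\mathcal N$ containing $u^c$ lie in $S_*^{N-14}$. Therefore

$$f:=\mathcal N(u,p)\in S_*^{N-14}.$$

We have $N-14\ge4(k+1)$. So all derivatives of $f$ of order at most $k+1$ are bounded, and $f$ extends to a $C^k$ function up to $t=T$.

Finally, $u-\chi Ue\in S^{-4}$. Hence

$$\|u(t)\|_{L^2}^2\asymp\int_{-\rho}^{\rho}\delta^{-2N}dy\asymp\tau^{(1-2N)/4}=\tau^{-(2M+3)/4}.\qquad∎$$

## 6. Steady flows: proof of Theorem D

**Step 1: the profile.** Consider the convex set of smooth functions $\phi>0$ on $(-1,1)$ that equal $1-|y|$ near $\pm1$. The functional $I(\phi)=\int\phi''/\phi^2$ is negative for concave members of this set.

On a compact interval containing $\operatorname{supp}\phi''$, integration by parts writes $I$ as $2\int\phi'^2/\phi^3$ plus boundary terms. So $I$ becomes positive if we multiply $\phi$ by $1+\frac12\chi\sin(jy)$, where $0\le\chi\le1$ is an interior bump and $j$ is large. By continuity along a segment, some $\phi$ has $I(\phi)=0$.

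For this $\phi$ and a large constant $Q$, put

$$U=Q\phi,\qquad w=-\nu\phi\int_{-1}^y\phi''/\phi^2,\qquad p_0=-\nu w' .$$

Then $E_1=0$. The functions $w$ and $R$ are independent of $Q$ and vanish near the walls.

**Step 2: the corrector.** We solve

$$\Delta b-\frac{\phi''}{\phi}b=\frac{\partial_yR_1}{\phi},\qquad b=0\ \text{ at }y=\pm1,\qquad b_x=-\frac{R_2}{\phi}\ \text{ at }x=\pm L,$$

among functions odd in $x$. The data have the matching parity. For $b$ vanishing at the walls,

$$\int\Big(b_y^2+\frac{\phi''}\phi b^2\Big)dy=\int\phi^2\big((b/\phi)_y\big)^2dy\ge0 .$$

So on odd functions the quadratic form dominates $\|b_x\|_2^2\ge c\|b\|_2^2$. Since $\phi''/\phi$ is bounded, the form is coercive in $H^1$, and the Lax–Milgram theorem gives $b$.

Near the walls, $b$ is harmonic with homogeneous boundary data. Odd reflection across the walls and even reflection across the ends show that it is smooth at the corners. Hence $b\in C^\infty(\overline{\Omega_0})$.

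Put $\psi=-\int_0^xb$. The field

$$\mathcal A(Q^{-1}\nabla^\perp\psi)+R=(-\phi b_y+\phi'b+R_1,\ \ \phi b_x+R_2)$$

is curl-free by the equation for $b$. Write it as $-\nabla q$. Then $q$ is even in $x$ and constant on each end, so we may take $q=0$ on both ends.

**Step 3: exact boundary conditions.** Let $\lambda=Q^{-1/3}$. Take a cutoff $\zeta(y)$ that vanishes within distance $\lambda$ of the walls, equals $1$ beyond distance $2\lambda$, and satisfies $|\zeta^{(j)}|\le C_j\lambda^{-j}$. Since $\psi$ vanishes at the walls,

$$|\partial_x^i\partial_y^j((1-\zeta)\psi)|\le C\lambda^{1-j}.$$

Set

$$v=Q^{-1}\nabla^\perp(\zeta\psi),\qquad u=Ue+W+v,\qquad p=p_0+q+\nu\partial_xv_1 .$$

Then $u$ is solenoidal and vanishes on the walls. Since $\phi=O(\lambda)$ where $\zeta\neq1$, we have $\mathcal Av+\nabla q+R=O(\lambda)$. Also $|\nabla^jv|\le CQ^{-1}\lambda^{-j}$. By (2.1),

$$\mathcal N(u,p)=O(\lambda+Q^{-1}\lambda^{-2})=O(Q^{-1/3}).$$

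For large $Q$, the traction at $x=\pm L$ is $\pm(0,\nu\gamma_\pm)$, with $\gamma_\pm=-R_2/(Q\phi)$ supported away from the walls. Adding the layer (3.4) removes this traction. It changes the force by $O(1)$ on a set of measure $O(1/Q)$. This gives $u_Q$ and $f_Q$ with the stated bounds.

Finally, the convective trilinear form is bounded on $V$. For large $Q$, the contraction principle therefore gives a weak steady solution with force $f_Q$ and norm at most $C\|f_Q\|_{L^2}\to0$. This solution differs from $u_Q$. ∎

## References

1. M. Beneš, P. Kučera, *Solutions to the Navier–Stokes equations with mixed boundary conditions in two-dimensional bounded domains*, arXiv:1409.4666.
2. D. Bothe, T. Kashiwabara, M. Köhne, *Strong well-posedness for a class of dynamic outflow boundary conditions for incompressible Newtonian flows*, J. Evol. Equ. 17 (2017).
3. M. Braack, P. B. Mucha, *Directional do-nothing condition for the Navier–Stokes equations*, J. Comput. Math. 32 (2014), 507–521.
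4. C.-H. Bruneau, P. Fabrie, *New efficient boundary conditions for incompressible Navier–Stokes equations: a well-posedness result*, RAIRO Modél. Math. Anal. Numér. 30 (1996).
5. D. Córdoba, L. Martínez-Zoroa, *Blow-up for the incompressible 3D-Euler equations with uniform $C^{1,1/2-\epsilon}\cap L^2$ force*, preprint, 2023.
6. A. Falocchi, A. L. Silvestre, G. Sperone, *On the evolutionary Navier–Stokes equations in distorted pipes under dynamic and energy-stable outflow boundary conditions*, arXiv:2608.08841.
7. G. P. Galdi, *Mathematical problems in classical and non-Newtonian fluid mechanics*, in Hemodynamical Flows, Oberwolfach Seminars 37, Birkhäuser, 2008.
8. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001, Chapters 6, 8 and 9.
9. J. G. Heywood, R. Rannacher, S. Turek, *Artificial boundaries and flux and pressure conditions for the incompressible Navier–Stokes equations*, Int. J. Numer. Methods Fluids 22 (1996), 325–352.
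10. P. Kučera, Z. Skalák, *Local solutions to the Navier–Stokes equations with mixed boundary conditions*, Acta Appl. Math. 54 (1998).
11. M. Lanzendörfer, J. Hron, *On multiple solutions to the steady flow of incompressible fluids subject to do-nothing or constant traction boundary conditions on artificial boundaries*, J. Math. Fluid Mech. 22 (2020), article 11.
12. Z. Lei, X. Ren, *A simplified proof of finite-time blowup of Navier–Stokes with smooth forcing*, arXiv:2611.41379.
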